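\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}

\begin{document}

\title[Separating curves and the Johnson kernel]{A direct proof of rigidity for the complex of separating curves and the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kida's theorem that superinjective self-maps of the complex of separating curves come from homeomorphisms, and that finite index subgroups of the Johnson kernel are co-Hopfian. The homeomorphism is read off from a system of Dehn twist generators. The proof uses neither induction on the surface nor a rigidity theorem for any complex of curves.
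\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ denote the compact, connected, oriented surface of genus $g$ with $p$ boundary components, which we call {\it holes}. The isotopy classes of its homeomorphisms form the {\it extended mapping class group} $\Mod^*(S)$; isotopies need not fix the boundary pointwise. This group acts on the {\it complex of curves} $\calc(S)$, whose simplices are the sets of pairwise disjoint isotopy classes of essential simple closed curves. Apart from a few small surfaces, every automorphism of $\calc(S)$ comes from $\Mod^*(S)$ by \cite{iva-aut}, \cite{kork} and \cite{luo}, and so does every injective simplicial self-map by \cite{sha}.

The separating curves span a subcomplex $\calc_s(S)$ of $\calc(S)$, and the Dehn twists about them generate the {\it Johnson kernel} $\calk(S)$, a normal subgroup of $\Mod^*(S)$. Following Irmak \cite{irmak}, a simplicial map is called {\it superinjective} if it sends intersecting curves to intersecting curves. A group is {\it co-Hopfian} if all of its injective endomorphisms are onto. Our purpose is to give a simpler proof of the following theorem of Kida \cite[Theorem 1.1]{kida}.

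\begin{thm}\label{thm-main}
Let $S=S_{g,p}$, where $g=1$ and $p\geq 3$, or $g=2$ and $p\geq 2$, or $g\geq 3$.
\begin{enumerate}
\item[(i)] Every superinjective map $\phi\colon\calc_s(S)\to\calc_s(S)$ is induced by an element of $\Mod^*(S)$.
\item[(ii)] Let $\Gamma$ have finite index in $\calk(S)$. Every injective homomorphism $f\colon\Gamma\to\calk(S)$ is conjugation by a unique element of $\Mod^*(S)$. Consequently $\Gamma$ is co-Hopfian.
\end{enumerate}
\end{thm}

For closed surfaces the theorem goes back to Brendle and Margalit \cite{bm}, \cite{bm-add}. They extend $\phi$ to a map $\Phi$ on non-separating curves, in order to apply the rigidity of $\calc(S)$. As Kida pointed out, the hypotheses needed for this are hard to check when $\phi$ is not known to be onto. He proves that it is onto by induction on $(g,p)$, with separate arguments for $S_{1,3}$, $S_{2,2}$ and $S_{3,0}$. His proof uses the theorems on $\calc(S)$ quoted above, and it takes from \cite{bm} and \cite{kida-aut} the description of the automorphisms of $\calc_s(S)$, the construction of $\Phi$ and a classification of hexagons in $\calc_s(S_{1,3})$. The later work of Huang and Tshishiku \cite{ht} on finite rigid subsets of $\calc_s(S)$, for closed $S$, also passes through a rigidity theorem for $\calc(S)$.

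We assume none of these results. We construct $\Phi$ in every genus, including genus one, and prove that, after composing with a reflection if necessary,
\[\Phi(t_c^{\pm1}d)=t_{\Phi(c)}^{\pm1}\Phi(d)\]
whenever the non-separating curves $c$ and $d$ meet at most once. Here $t_c$ is the Dehn twist about $c$. By this formula, $\Phi$ is determined by its values on the curves of a Humphries generating system, and on those curves it agrees with a homeomorphism. Surjectivity of $\phi$ and injectivity of $\Phi$ thus never have to be addressed. Besides textbook surface topology, the proof of (i) uses only standard generating sets of mapping class groups.

Several ingredients are borrowed, although we prove all of them here. Sharing pairs and the definition of $\Phi$ are due to Brendle and Margalit, and Lemma \ref{lem-side}, the case $g\geq2$ of Proposition \ref{prop-share} and Lemma \ref{lem-triple} adapt their arguments. The graph $\cald$, the count of three vertices in Lemma \ref{lem-triangle} and the argument for Lemma \ref{lem-disjoint} come from \cite{kida}. The use of hexagons comes from \cite{kida-aut}; Lemma \ref{lem-hex} replaces their classification. Connectivity is proved by Putman's method \cite{putman}. Normalizing a map on finitely many curves and then moving them by generators is a familiar device for $\calc(S)$; see \cite{al} and \cite{irmak-low}, and compare \cite{luo}.

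Section \ref{sec-pre} fixes terminology and states the results that we quote. Section \ref{sec-d} treats the two-holed torus, and Section \ref{sec-type} shows that $\phi$ preserves topological types and sharing pairs. The formula above is proved in Section \ref{sec-Phi}, and the two assertions of the theorem in Sections \ref{sec-i} and \ref{sec-ii}. The analogue of Theorem \ref{thm-main} for the Torelli complex and the Torelli group is derived from it in \cite[Section 9]{kida}, and we do not repeat that derivation.

\section{Preliminaries}\label{sec-pre}

\subsection{Terminology}

For a surface $Q$, let $V(Q)$ be the set of isotopy classes of essential, non-peripheral simple closed curves, called {\it curves} for short, and let $V_s(Q)$ be the subset of separating ones. Two curves {\it cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. Curves and arcs are kept in minimal position, for instance by taking geodesics. We write $Q_\tau$ for $Q$ cut along $\tau$, and $\PMod(Q)$ for the group of mapping classes preserving the orientation and each hole. A subsurface is {\it essential} if none of its boundary components bounds a disk.

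The two components of $Q_\alpha$, for $\alpha\in V_s(Q)$, are the {\it sides} of $\alpha$. We call $\alpha$ an {\it h-curve} if one side is a {\it handle}, that is, a copy of $S_{1,1}$; this side is denoted by $H_\alpha$. We call $\alpha$ a {\it p-curve} if one side is a pair of pants, and an {\it hp-curve} in either case. A {\it chain} is a sequence of curves in which consecutive terms meet once and the others are disjoint. A regular neighborhood of $c_1\cup\dots\cup c_n$ is denoted by $N(c_1,\ldots,c_n)$.

We use the change of coordinates principle and the following elementary facts freely; see \cite{fm}.
\begin{enumerate}
\item[(F1)] If $h$ is a pseudo-Anosov map of an essential subsurface $Q$, if $a\in V(Q)$, and if a curve $b$ cannot be isotoped off $Q$, then $h^na$ crosses $b$ for all large $n$.
\item[(F2)] A handle contains no separating curve, so a separating curve disjoint from an h-curve $\alpha$ is disjoint from $H_\alpha$. Two distinct curves in a handle or a four-holed sphere fill it. Hence distinct handles $H_\alpha$, $H_\beta$ have at most one curve in common. When it exists, we denote it by $c(\alpha,\beta)$.
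\item[(F3)] If $\chi(Q)<0$, a maximal set of disjoint curves in $V_s(Q)$ cuts $Q$ into handles and pairs of pants, and so has $|\chi(Q)|-1$ elements.
\item[(F4)] If $d_1,c,d_2$ is a chain, then $i(t_c^md_1,t_c^nd_2)=|m-n|$.
\end{enumerate}
For two distinct disjoint separating curves, (F1) gives a separating curve crossing exactly one of them. Superinjective maps of $\calc_s(S)$ are therefore injective.

\subsection{Known results}\label{subsec-known}

We begin with the generating system.

\medskip

\noindent{\bf System $\call$.} On a closed surface of genus $g\geq1$, take a chain $x,y_1,\ldots,y_{2g-1}$. Replace $x$ by consecutive parallel copies $x_0,\ldots,x_p$, and make one hole in each of the $p$ annuli between them, away from $y_1$. The result is $S_{g,p}$. Let $\call_0$ be the set of the curves $x_j$ and $y_k$. If $g=1$, then $x_0=x_p$ as curves, and we set $\call=\call_0$. If $g\geq2$, let $z$ be a boundary curve of $N(x_0,y_1,y_2)$ disjoint from all the $x_j$, and set $\call=\call_0\cup\{z\}$. Any two curves of $\call$ meet at most once.

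\begin{thm}[{\cite[Corollary 2.11]{lp}}]\label{thm-gen}
For $g\geq1$ and $p\geq0$, the Dehn twists about the curves of $\call$ generate $\PMod(S_{g,p})$.
\end{thm}

The next two results are needed only for assertion (ii). The first is the usual reduction theory, which applies to $\calk(S)$ because this group acts trivially on $H_1(S)$. Let $\sigma(h)$ denote the canonical reduction system of $h$.

\begin{thm}[\cite{blm}, \cite{iva-subgr}]\label{thm-red}
If $h,h'\in\calk(S)$ commute, then $h'$ fixes each curve of $\sigma(h)$. If $A<\calk(S)$ is abelian, then the curves of $\tau=\bigcup_{h\in A}\sigma(h)$ are disjoint, and $A$ acts on each component $Q$ of $S_\tau$ either trivially or as a cyclic group generated by a pseudo-Anosov class. If $h\in A$ is non-trivial on $Q$, then the curves of $\tau$ bounding $Q$ belong to $\sigma(h)$. If $h$ is trivial on every $Q$, then it is a product of non-zero powers of the twists about the curves of $\sigma(h)$.
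\end{thm}

\begin{thm}[\cite{bbm} for closed surfaces; {\cite[Section 6]{kida-aut}}]\label{thm-multi}
Let $S$ be as in Theorem \ref{thm-main}. If a product of non-zero powers of twists about distinct disjoint curves lies in $\calk(S)$, then all of these curves are separating.
\end{thm}

\section{Graph $\cald$ and hexagons}\label{sec-d}

\subsection{The two-holed torus}

Let $R=S_{1,2}$. Each $\alpha\in V_s(R)$ is disjoint from a unique arc $l_\alpha$ joining the two holes. Every such arc occurs for exactly one $\alpha$, and cutting $R$ along $l_\alpha$ gives $H_\alpha$.

\medskip

\noindent{\bf Graph $\cald(R)$.} Its vertex set is $V_s(R)$, and distinct vertices $\alpha$, $\beta$ are adjacent when $l_\alpha$ and $l_\beta$ are disjoint.

\medskip

We often shrink holes to marked points. A model for $R$ is then the torus $T=\mathbb{R}^2/(4\mathbb{Z})^2$, with coordinates $(u,v)$ and marked points $(0,0)$ and $(2,2)$. The four segments from $(0,0)$ to $(\pm2,\pm2)$ are called {\it spokes}.

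\begin{lem}\label{lem-edge}
Homeomorphisms of $R$ preserving each hole act transitively on the edges of $\cald(R)$, and each edge lies in infinitely many triangles. Two vertices $\alpha$, $\beta$ are adjacent if and only if there is a chain $d_1,c,d_2$ with
\[R=N(d_1,c,d_2),\quad H_\alpha=N(d_1,c),\quad H_\beta=N(c,d_2).\]
\end{lem}

\begin{proof}
If $\alpha$ and $\beta$ are adjacent, then $l_\alpha\cup l_\beta$ is a simple closed curve in the torus. It bounds no disk, since $l_\alpha\neq l_\beta$, so its complement is an annulus. This gives transitivity, and the arcs crossing the annulus give infinitely many triangles. For the two upper spokes, the lines $u=-1$, $v=-1$, $u=1$ form the required chain. The converse holds since all chains of length three have the same neighborhood.
\end{proof}

The core of the annulus in this proof is $c(\alpha,\beta)$. If arcs are oriented from the first marked point to the second, its class in $H_1(T)=H_1(H_\alpha)$ is thus $\pm[l_\beta-l_\alpha]$.

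\begin{lem}\label{lem-triangle}
Let $\alpha,\beta_1,\beta_2$ span a triangle of $\cald(R)$, and put $c_j=c(\alpha,\beta_j)$. Then $i(c_1,c_2)=1$. Exactly three vertices $\gamma$ are adjacent to all of $\alpha,\beta_1,\beta_2$, and the corresponding curves $c(\alpha,\gamma)$ make up the set $\{t_{c_1}c_2,\,t_{c_1}^{-1}c_2\}$. Every pair of curves in $H_\alpha$ meeting once arises from such a triangle.
\end{lem}

\begin{proof}
Write $l_0,l_1,l_2$ for the arcs of $\alpha,\beta_1,\beta_2$. As $l_2$ differs from $l_0$ and $l_1$, it joins the two boundary circles of the annulus complementary to $l_0\cup l_1$. The three arcs therefore cut the torus into a disk with boundary $l_0l_1^{-1}l_2l_0^{-1}l_1l_2^{-1}$. In particular the classes $e_j=[l_j-l_0]$, $j=1,2$, form a basis of $H_1(H_\alpha)$, so $i(c_1,c_2)=1$. The possible arcs $l_\gamma$ are the three main diagonals of this six-sided disk. For them $[l_\gamma-l_0]$ equals $e_2-e_1$, $e_1+e_2$ and $e_1-e_2$. This proves the second assertion, because a curve in a handle is determined by its homology class. The last assertion follows by a change of coordinates in $H_\alpha$.
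\end{proof}

\begin{lem}\label{lem-arc}
Let $r$ be an essential arc in $R$ disjoint from $\alpha\in V_s(R)$. Then every essential arc disjoint from $r$ is disjoint from $l_\alpha$.
\end{lem}

\begin{proof}
The arc $r$ lies in the pair of pants cut off by $\alpha$. If $r\neq l_\alpha$, then $r$ has both ends on one hole and cuts off an annulus around the other, containing $l_\alpha$. An essential arc of $R$ inside this annulus is isotopic to $r$ or to $l_\alpha$.
\end{proof}

\subsection{The three-holed torus}

Let $W=S_{1,3}$. Every separating curve in $W$ is an hp-curve, and two distinct disjoint ones have different types. A {\it hexagon} is a cyclic sequence of six distinct elements of $V_s(W)$ in which two terms are disjoint exactly when they are consecutive.

\begin{lem}\label{lem-hex}
Let $\zeta$ be a p-curve in $W$, and let $R$ be its side of genus one. Two curves $\alpha,\beta\in V_s(R)$ are adjacent in $\cald(R)$ if and only if there is a hexagon of the form $(\zeta,\alpha,\xi,\omega,\eta,\beta)$. There are only finitely many hexagons up to homeomorphism.
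\end{lem}

\begin{proof}
Place the three marked points on a non-separating curve of the torus, dividing it into arcs $r_1,r_2,r_3$. Consider the boundaries of neighborhoods of
\[r_1,\quad r_1\cup r_2,\quad r_2,\quad r_2\cup r_3,\quad r_3,\quad r_3\cup r_1.\]
Opposite terms cross, since otherwise $r_1\cup r_2\cup r_3$ would be null-homotopic. Hence these curves form a hexagon $(\zeta,\alpha,\xi,\omega,\eta,\beta)$, and the arcs $l_\alpha=r_2\cap R$ and $l_\beta=r_3\cap R$ are disjoint. By Lemma \ref{lem-edge}, every edge of $\cald(R)$ arises in this way.

Conversely, take any such hexagon. The curves $\xi$, $\omega$ and $\eta$ all cross $\zeta$. Lemma \ref{lem-arc}, applied to an arc of $\xi\cap R$, shows that $l_\alpha$ misses $\omega\cap R$. Using $\eta$, we see that $l_\beta$ does too. Both arcs thus lie in the component $U$ of $W\setminus(\zeta\cup\omega)$ containing the hole of $W$ that belongs to $R$. The planar side of $\omega$ is a disk with three holes, and $U$ is one of the pieces into which arcs of $\zeta$ cut it. The other two holes are outside $R$, so $U$ is an annulus. Two arcs crossing $U$ become disjoint after sliding their ends along the hole. Hence $\alpha$ and $\beta$ are adjacent.

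It follows that the three h-curves of a hexagon have uniformly bounded intersection numbers, and so form one of finitely many configurations. They determine the p-curves, since two distinct p-curves disjoint from an h-curve fill its planar side and so miss no other h-curve.
\end{proof}

\section{Topological types and sharing pairs}\label{sec-type}

Until the end of Section \ref{sec-i}, the surface $S$ is as in Theorem \ref{thm-main} and $\phi\colon\calc_s(S)\to\calc_s(S)$ is superinjective. Note that $|\chi(S)|\geq3$, and that $|\chi(S)|\geq4$ if $g\geq2$.

\subsection{Topological types}

\begin{lem}\label{lem-side}
For each $\zeta\in V_s(S)$ there is a bijection $A\mapsto A'$ from the sides of $\zeta$ to the sides of $\phi(\zeta)$ such that $\chi(A')=\chi(A)$ and $\phi(V_s(A))\subset V_s(A')$.
\end{lem}

\begin{proof}
Let $A$ be a side with $|\chi(A)|\geq2$. By (F1), any two curves of $V_s(A)$ are crossed by a third. Hence the curves of $\phi(V_s(A))$ fill a connected essential subsurface $F_A$, disjoint from $\phi(\zeta)$, and none of them is peripheral in $F_A$. By (F3), $|\chi(F_A)|\geq|\chi(A)|$.

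Let $B$ be the other side. If $|\chi(B)|=1$, then $V_s(B)$ is empty, and the side of $\phi(\zeta)$ containing $F_A$ must have $|\chi|=|\chi(S)|-1$. Otherwise $F_A$ and $F_B$ are disjoint and $|\chi(F_A)|+|\chi(F_B)|\geq|\chi(S)|$. They then lie on different sides of $\phi(\zeta)$, and these sides have the required Euler characteristics.
\end{proof}

\begin{lem}\label{lem-type}
If $\alpha$ is an h-curve, then so is $\phi(\alpha)$. For every side $A$ of a separating curve, $A'$ is homeomorphic to $A$, and $H_\alpha\subset A$ implies $H_{\phi(\alpha)}\subset A'$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-side}, a curve is an hp-curve if and only if its image is. By (F3), $\phi$ sends maximal simplices to maximal simplices, and each of these contains exactly $g$ h-curves.

Suppose $g\geq2$. Enlarging $H_\alpha$ by one hole at a time, we find a maximal simplex containing $\alpha$ and no p-curve. The $g$ h-curves in its image can only come from its own $g$ h-curves. So $\phi(\alpha)$ is an h-curve.

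Suppose that $g=1$ and that $\phi(\alpha)$ is a p-curve. Let $\zeta$ be any p-curve disjoint from $\alpha$. Some maximal simplex has $\alpha$ and $\zeta$ as its only hp-curves, so $\phi(\zeta)$ is an h-curve. If $p\geq4$, two disjoint choices of $\zeta$ give two disjoint handles, which is absurd. If $p=3$, let $R$ be the side of $\zeta$ of genus one, so that $R'$ is a four-holed sphere. Since $\phi$ preserves hexagons, Lemma \ref{lem-hex} gives a constant $M$ with $i(\phi(\beta),\phi(\gamma))\leq M$ for all edges $\{\beta,\gamma\}$ of $\cald(R)$. Fix one edge. The curves $\phi(\beta)$ and $\phi(\gamma)$ fill $R'$, so only finitely many curves in $R'$ meet each of them at most $M$ times. But the edge lies in infinitely many triangles, contradicting injectivity of $\phi$.

This proves the first assertion. The inclusion $H_{\phi(\alpha)}\subset A'$ now follows from Lemma \ref{lem-side} and (F2). Hence the genus of $A'$ is at least that of $A$. The same holds for the other side, so the genera are equal, and $A'$ is homeomorphic to $A$.
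\end{proof}

\subsection{Sharing pairs}

\begin{defn}
An essential subsurface $R\cong S_{1,2}$ in the interior of $S$ is {\it admissible} if $g=1$ or if $S\setminus R$ is connected. An edge $\{\alpha,\beta\}$ of $\cald(R)$, with $R$ admissible, is a {\it sharing pair} for the curve $c(\alpha,\beta)$.
\end{defn}

For $g\geq2$ this is the notion of \cite{bm}. Every handle in $S$ lies in an admissible subsurface.

\begin{prop}\label{prop-share}
For every admissible $R$ there is an essential subsurface $R'\cong S_{1,2}$ such that $\phi$ restricts to an injective graph map $\cald(R)\to\cald(R')$.
\end{prop}

\begin{proof}
Suppose $g=1$. One component $\zeta$ of $\partial R$ encloses at least two holes. Attaching a pair of pants to $R$ along $\zeta$, we get an essential subsurface $W\cong S_{1,3}$. The non-peripheral components of $\partial W$ have disjoint planar sides. By Lemmas \ref{lem-side} and \ref{lem-type}, their images have disjoint planar sides with the same numbers of holes. What remains is a subsurface $W'\cong S_{1,3}$ with $\phi(V_s(W))\subset V_s(W')$. The curve $\phi(\zeta)$ is disjoint from the h-curves in $\phi(V_s(R))$, so it is a p-curve of $W'$. Let $R'$ be its side of genus one in $W'$. Since $\phi$ sends hexagons in $W$ to hexagons in $W'$, Lemma \ref{lem-hex} gives the result.

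Suppose $g\geq2$. Let $\{\alpha,\beta\}$ be an edge of $\cald(R)$, and choose a chain with $R=N(c_1,c_2,c_3)$, $H_\beta=N(c_1,c_2)$ and $H_\alpha=N(c_2,c_3)$. It extends to a chain $c_1,\ldots,c_5$ with essential neighborhood. Indeed, $S$ contains an essential copy of $S_{2,2}$, this is the neighborhood of a chain of length five whose first three terms have connected complement, and all chains of length three with connected complement are equivalent. Put
\[Z=N(c_1,\ldots,c_4),\quad \zeta=\partial Z,\quad \xi=\partial N(c_2,\ldots,c_5),\quad \eta=\partial N(c_4,c_5).\]
The separating curves $\zeta$, $\xi$, $\eta$ cross $c_5$, $c_1$, $c_3$, respectively.

The curve $\omega=t_{c_5}\zeta$ crosses $\zeta$ and misses $R$. Thus $\phi(V_s(R))$ lies in the side $Z'\cong S_{2,1}$ and misses an essential arc of $\phi(\omega)\cap Z'$. This arc cuts $Z'$ into either two handles or one two-holed torus. The first case is impossible, as $\phi(V_s(R))$ is an infinite set of separating curves. We obtain $R'$ with $\phi(V_s(R))\subset V_s(R')$.

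Keep this $R'$, and let $\{\alpha,\beta\}$ now be any edge, with its curves $\xi$ and $\eta$. In the sequence $\alpha,\xi,\eta,\beta$, two terms are disjoint exactly when they are consecutive, and the same is true of the images. Distinct elements of $V_s(R')$ cross, so $\phi(\xi)$ and $\phi(\eta)$ do not lie in $R'$. They therefore meet $R'$ in essential arcs. Choose arcs $r$ of $\phi(\xi)\cap R'$ and $s$ of $\phi(\eta)\cap R'$. Lemma \ref{lem-arc} applied to $r$ shows that $s$ misses $l_{\phi(\alpha)}$. Applied to $s$, it then shows that $l_{\phi(\alpha)}$ misses $l_{\phi(\beta)}$.
\end{proof}

In particular, the curve $c(\phi(\alpha),\phi(\beta))$ exists for every sharing pair $\{\alpha,\beta\}$.

\section{Construction of $\Phi$ and the twist formula}\label{sec-Phi}

\subsection{Construction of $\Phi$}

Fix a non-separating curve $c$ in $S$.

\medskip

\noindent{\bf Graph $\cale_c$.} Its vertices are the h-curves $\alpha$ with $c\in V(H_\alpha)$, and its edges are the sharing pairs for $c$.

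\medskip

By Lemma \ref{lem-triangle}, no vertex is isolated. The vertices correspond bijectively to the arcs in $S_c$ joining the two copies of $c$, the arc $m_\alpha$ of $\alpha$ being the one inside $H_\alpha$. Two disjoint arcs close up to a chain $d_1,c,d_2$. By Lemma \ref{lem-edge}, distinct vertices $\alpha$, $\beta$ are therefore adjacent exactly when $m_\alpha$ and $m_\beta$ are disjoint and, if $g\geq2$, their union does not separate $S_c$.

\begin{lem}\label{lem-triple}
If $\alpha,\beta,\gamma$ span a triangle of $\cale_c$, then $c(\phi(\alpha),\phi(\gamma))=c(\phi(\beta),\phi(\gamma))$.
\end{lem}

\begin{proof}
Let $R$ be the admissible subsurface of the pair $\{\alpha,\beta\}$. The four-holed sphere $R_c$ does not contain three distinct disjoint arcs joining the same two holes. So $H_\gamma$ is not contained in $R$, and as $\gamma$ crosses $\alpha$, it crosses $\partial R$.

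There is thus a separating curve $\omega$ that misses $R$ and crosses $\gamma$. If $g=1$, take a component of $\partial R$. If $g\geq2$, the complement of $R$ is a copy of $S_{g-2,p+2}$ containing an hp-curve of $S$, and we apply (F1) to that curve.

By (F2), $\phi(\omega)$ misses $H_{\phi(\alpha)}$ and $H_{\phi(\beta)}$, and hence both curves in the statement. If these were distinct, they would fill $H_{\phi(\gamma)}$, and $\phi(\omega)$ would not cross $\phi(\gamma)$.
\end{proof}

\begin{lem}\label{lem-conn}
Any two edges of $\cale_c$ are joined by a sequence of edges in which consecutive terms lie in a common triangle.
\end{lem}

\begin{proof}
It suffices to find a group $G$ acting on $\cale_c$, and a set $K$ of pairwise adjacent vertices, such that
\begin{itemize}
\item every edge is $G$-equivalent to an edge in $K$; and
\item $G$ is generated by elements $t$ with $|K\cap tK|\geq2$.
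\end{itemize}
Indeed, the edges in one translate $hK$ are joined to each other, and $hK$ has an edge in common with $ht^{\pm1}K$.

Suppose $g=1$. View $S_c$ as a round annulus with $p$ evenly spaced holes on its core, and let $K$ consist of the $p$ radial arcs between them. Let $G$ be the group of mapping classes of $S_c$ preserving the orientation and each copy of $c$. An edge cuts the annulus into two disks with holes, so it is equivalent to an edge in $K$. As a quotient of the annular braid group, $G$ is generated by the rotation through $2\pi/p$ and the half twists exchanging neighboring holes \cite{kp}. The rotation preserves $K$, and each half twist fixes $p-1\geq2$ of its arcs.

Suppose $g\geq2$. The group $G=\PMod(S_c)$ is transitive on edges, by a change of coordinates. Take the system $\call$ for $S_c\cong S_{g-1,p+2}$, with the copies of $c$ as the first two holes. We may draw $S_c$ as the torus $T$, with the copies of $c$ as its marked points, and with a small disk about $(-1,0)$ replaced by $S_{g-2,p+1}$. Here $y_1$ is the line $v=1$, the curve $x_1$ is the line $u=1$, and $x_0$ and $x_2$ are the lines $u=-1\pm\frac12$. The remaining curves of $\call$ lie in the strip $|u+1|\leq\frac12$. Let $K$ consist of the four spokes, no two of which separate $S_c$. The two lower spokes miss $y_1$, the two left spokes miss $x_1$, and the two right spokes miss all other curves of $\call$. Now apply Theorem \ref{thm-gen}.
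\end{proof}

By Lemmas \ref{lem-triple} and \ref{lem-conn}, the non-separating curve
\[\Phi(c)=c(\phi(\alpha),\phi(\beta))\]
does not depend on the sharing pair $\{\alpha,\beta\}$ for $c$. We have $\Phi(V(H_\alpha))\subset V(H_{\phi(\alpha)})$ for every h-curve $\alpha$. A non-separating curve $c$ in a side $A$ lies in a handle in $A$, so Lemma \ref{lem-type} gives
\begin{equation}\label{eq-side}
c\in V(A)\ \Longrightarrow\ \Phi(c)\in V(A').
\end{equation}
Composing $\phi$ with a mapping class composes $\Phi$ with the same class.

\subsection{The twist formula}

\begin{lem}\label{lem-handle}
For every h-curve $\alpha$, the restriction of $\Phi$ to $V(H_\alpha)$ is induced by a homeomorphism $H_\alpha\to H_{\phi(\alpha)}$. In particular, $i(c,d)=1$ implies $i(\Phi(c),\Phi(d))=1$.
\end{lem}

\begin{proof}
Let $c_1,c_2\in V(H_\alpha)$ meet once. Choose an admissible $R\supset H_\alpha$ and a triangle of $\cald(R)$ giving $c_1,c_2$ as in Lemma \ref{lem-triangle}. By Proposition \ref{prop-share}, its image is a triangle of $\cald(R')$. The three common neighbors of the first triangle are mapped injectively, hence bijectively, to those of the second. Lemma \ref{lem-triangle} now gives $i(\Phi(c_1),\Phi(c_2))=1$ and
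\[\Phi(\{t_{c_1}c_2,\,t_{c_1}^{-1}c_2\})=\{t_{\Phi(c_1)}\Phi(c_2),\,t_{\Phi(c_1)}^{-1}\Phi(c_2)\}.\]
Thus $\Phi$ maps each edge of the Farey graph of $H_\alpha$ to an edge, and the two triangles on that edge onto the two triangles on its image. A homeomorphism that agrees with $\Phi$ on one triangle then agrees with it on the neighboring triangles, and so everywhere.
\end{proof}

\begin{lem}\label{lem-disjoint}
If $d_1$ and $d_2$ are distinct disjoint non-separating curves, then so are $\Phi(d_1)$ and $\Phi(d_2)$.
\end{lem}

\begin{proof}
Choose a curve $c$ meeting each of them once, and write $c'=\Phi(c)$ and $d_j'=\Phi(d_j)$. The h-curves $\partial N(c,d_1)$ and $\partial N(c,d_2)$ are distinct, hence so are their images $\partial N(c',d_1')$ and $\partial N(c',d_2')$. Thus $d_2'$ does not lie in the handle $H=N(c',d_1')$, and it meets $H$ in essential arcs.

Let $a_k$ and $b_k$ be the algebraic intersection numbers of the $k$th arc with $c'$ and $d_1'$. In a handle, algebraic and geometric intersection numbers of an arc with a curve agree up to sign. By (F4) and Lemma \ref{lem-handle}, $d_2'$ meets each of $c'$ and $t_{c'}^{\pm1}d_1'$ once. Therefore
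\[\sum_k|a_k|=\sum_k|a_k+b_k|=\sum_k|a_k-b_k|=1.\]
Adding the last two sums gives $\sum_k\max(|a_k|,|b_k|)=1$. So there is only one arc, and for it $|a_1|=1$ and $b_1=0$.
\end{proof}

\begin{prop}\label{prop-twist}
There is a sign $\epsilon$ such that $\Phi(t_c^nd)=t_{\Phi(c)}^{\epsilon n}\Phi(d)$ for all $n\in\mathbb{Z}$ and all non-separating curves $c$, $d$ with $i(c,d)\leq1$.
\end{prop}

\begin{proof}
For $i(c,d)=0$ this follows from Lemma \ref{lem-disjoint}. By Lemma \ref{lem-handle}, the formula holds in each handle $H_\alpha$ with some sign $\epsilon(\alpha)$. We show that this sign is constant.

Let $\{\alpha,\beta\}$ be a sharing pair, with its chain $d_1,c,d_2$. The image of this chain under $\Phi$ is a chain $d_1',c',d_2'$. Since $t_cd_1$ and $t_cd_2$ are disjoint, so are $t_{c'}^{\epsilon(\alpha)}d_1'$ and $t_{c'}^{\epsilon(\beta)}d_2'$. By (F4), $\epsilon(\alpha)=\epsilon(\beta)$. As $\cale_c$ is connected by Lemma \ref{lem-conn}, all handles containing $c$ have the same sign $\epsilon(c)$, and $\epsilon(c)=\epsilon(d)$ whenever $i(c,d)=1$.

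Hence $\epsilon$ is constant on $h\call$ for every $h\in\PMod(S)$. For $c\in\call$, the systems $h\call$ and $ht_c^{\pm1}\call$ both contain $hc$. Theorem \ref{thm-gen} completes the proof, since every non-separating curve belongs to some $h\call$.
\end{proof}

\section{Proof of Theorem \ref{thm-main} (i)}\label{sec-i}

Composing $\phi$ with an orientation-reversing class if necessary, we assume $\epsilon=1$. Composition with orientation-preserving classes does not affect this.

\begin{lem}\label{lem-fix}
If $\Phi$ fixes each member of a set of non-separating curves filling a side $A$ of $\zeta\in V_s(S)$, then $A'=A$ and $\phi(\zeta)=\zeta$.
\end{lem}

\begin{proof}
By \eqref{eq-side}, $A$ can be isotoped into $A'$, and the two are homeomorphic.
\end{proof}

\begin{lem}\label{lem-normal}
After composing $\phi$ with an orientation-preserving mapping class, $\Phi$ fixes every curve of $\call$.
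\end{lem}

\begin{proof}
By Lemmas \ref{lem-handle} and \ref{lem-disjoint}, the images of the curves of $\call$ are distinct and have the same intersection numbers as the original curves.

For $1\leq j\leq p$, the surface $N(x_{j-1},y_1,x_j)$ is isotopic to a side homeomorphic to $S_{1,2}$. By \eqref{eq-side} and Lemma \ref{lem-type}, $\Phi(x_{j-1})$ and $\Phi(x_j)$ also lie in such a side. They therefore bound a pair of pants together with a hole, and their crossings with $\Phi(y_1)$ are consecutive among those of $\Phi(\call_0)$. So we can orient $y_1$ and $\Phi(y_1)$ in such a way that corresponding crossings occur in the same cyclic order. Every other curve of $\call_0$ has at most two crossings. As the intersection graph of $\call_0$ is a tree, the remaining curves can be oriented so that corresponding crossings have the same sign. We obtain an orientation-preserving homeomorphism
\[F\colon N(\call_0)\to N(\Phi(\call_0))\]
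taking each curve to its image under $\Phi$.

The complement of $N(\call_0)$ consists of $p$ disks with one hole each and, if $g\geq2$, one disk with no hole. Since $N(\Phi(\call_0))$ has genus $g$, each of its boundary components also cuts off a disk, possibly with holes. The disk between $\Phi(x_{j-1})$ and $\Phi(x_j)$ has a hole, because these curves are distinct. This accounts for all $p$ holes, so $F$ extends to $S$. Composing with $F^{-1}$, we may assume that $\Phi$ fixes every curve of $\call_0$.

It remains to treat $z$ when $g\geq2$. Put $R=N(x_0,y_1,y_2)$ and $A=N(x_0,y_1,y_2,y_3)$, and let $\bar z$ be the boundary curve of $R$ other than $z$. By Lemma \ref{lem-fix} and \eqref{eq-side}, $\Phi(z)$ lies in $A$. It misses $R$, and $A\setminus R$ is a pair of pants, so $\Phi(z)$ is $z$ or $\bar z$. If $p\geq1$, then $\bar z$ crosses $x_1$, whence $\Phi(z)=z$. If $p=0$, a hyperelliptic involution fixes every curve of the chain $\call_0$ and exchanges $z$ with $\bar z$, and we compose with it if necessary.
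\end{proof}

We can now finish the proof. Suppose that $\Phi$ fixes every curve of $h\call$, where $h\in\PMod(S)$. For $c,d\in\call$, Proposition \ref{prop-twist} gives
\[\Phi(ht_c^{\pm1}d)=\Phi(t_{hc}^{\pm1}hd)=t_{hc}^{\pm1}hd=ht_c^{\pm1}d.\]
So $\Phi$ fixes every curve of $ht_c^{\pm1}\call$. By Lemma \ref{lem-normal} and Theorem \ref{thm-gen}, $\Phi$ fixes all non-separating curves. Every separating curve has a side of positive genus, and this side is filled by non-separating curves. By Lemma \ref{lem-fix}, $\phi$ is the identity. The original map is therefore induced by an element of $\Mod^*(S)$. \qed

\section{Proof of Theorem \ref{thm-main} (ii)}\label{sec-ii}

We follow Ivanov's scheme \cite{iva-aut} of recognizing twists through abelian subgroups, as do \cite{bm} and \cite[Section 6]{kida-aut}.

\begin{lem}\label{lem-rank}
An abelian subgroup $A$ of $\calk(S)$ has rank at most $|\chi(S)|-1$. If equality holds, then $\sigma(h)$ contains a separating curve for every non-trivial $h\in A$.
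\end{lem}

\begin{proof}
Let $\tau$ be as in Theorem \ref{thm-red}. Suppose that it contains $s$ separating curves, that $S_\tau$ has $r$ components, and that $A$ is non-trivial on $k$ of them. None of these $k$ components is a pair of pants, and none is a handle because $A$ acts trivially on $H_1(S)$. Hence $r+k\leq|\chi(S)|$. By Theorems \ref{thm-red} and \ref{thm-multi},
\[\operatorname{rank}A\leq s+k\leq r-1+k\leq|\chi(S)|-1.\]
Equality forces $s=r-1\geq1$, and then every component of $S_\tau$ is bounded by some separating curve of $\tau$. This gives the last assertion when $h$ is non-trivial on some component. Otherwise Theorem \ref{thm-multi} gives it.
\end{proof}

Let $f\colon\Gamma\to\calk(S)$ be as in the theorem. Choose $n>0$ with $t_\beta^n\in\Gamma$ for all $\beta\in V_s(S)$, and put $h_\beta=f(t_\beta^n)$. Fix $\alpha\in V_s(S)$ and a maximal simplex $\Delta$ of $\calc_s(S)$ containing it. The $h_\beta$ with $\beta\in\Delta$ generate an abelian group $A$ of rank $|\chi(S)|-1$, so $\sigma(h_\alpha)$ contains a separating curve $\zeta$. By Theorem \ref{thm-red}, $t_\zeta$ commutes with $h_\beta$ whenever $i(\alpha,\beta)=0$. Applying the rank bound to $\langle A,t_\zeta\rangle$, we get
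\[t_\zeta^m=f\Bigl(\prod_{\beta\in\Delta}t_\beta^{k_\beta}\Bigr)\]
for some $m\neq0$. For $\beta\in\Delta\setminus\{\alpha\}$, choose a separating curve $\delta$ crossing $\beta$ and no other curve of $\Delta$. Since $h_\delta$ commutes with $t_\zeta$ and $f$ is injective, $t_\delta^n$ commutes with $t_\beta^{k_\beta}$. Hence $k_\beta=0$. Thus $f$ sends a non-zero power of $t_\alpha$ to a non-zero power of $t_\zeta$. This property determines $\zeta$, and we set $\phi(\alpha)=\zeta$.

Non-zero powers of two twists commute exactly when the curves are disjoint. So $\phi$ is superinjective, and by assertion (i) it is induced by some $\gamma_0\in\Mod^*(S)$. For $\gamma\in\Gamma$, applying $f$ to a power of $\gamma t_\alpha\gamma^{-1}=t_{\gamma\alpha}$ gives $f(\gamma)\phi(\alpha)=\phi(\gamma\alpha)$. In other words, $f(\gamma)\gamma_0$ and $\gamma_0\gamma$ agree on $V_s(S)$.

The action of $\Mod^*(S)$ on $V_s(S)$ is faithful. Indeed, a class fixing all separating curves fixes every curve $c(\alpha,\beta)$, hence every curve. It preserves the orientation, since it fixes all curves in a handle. Some curve of $\call$ has at least three crossings in $\call$, so the class preserves the direction of that curve, and it is trivial by the Alexander method \cite[Section 2.3]{fm}.

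We conclude that $f(\gamma)=\gamma_0\gamma\gamma_0^{-1}$ for all $\gamma\in\Gamma$. A class centralizing $\Gamma$ commutes with every $t_\alpha^n$ and so fixes all separating curves. Hence $\gamma_0$ is unique. Finally, conjugation by $\gamma_0$ is an automorphism of $\calk(S)$, so $f(\Gamma)$ and $\Gamma$ have the same finite index in $\calk(S)$. If $f(\Gamma)\subset\Gamma$, they are equal. \qed

\begin{thebibliography}{99}

\bibitem{al}J. Aramayona and C. J. Leininger, Exhausting curve complexes by finite rigid sets, {\it Pacific J. Math.} {\bf 282} (2016), 257--283.

\bibitem{bbm}M. Bestvina, K.-U. Bux and D. Margalit, The dimension of the Torelli group, {\it J. Amer. Math. Soc.} {\bf 23} (2010), 61--105.

\bibitem{blm}J. S. Birman, A. Lubotzky and J. McCarthy, Abelian and solvable subgroups of the mapping class group, {\it Duke Math. J.} {\bf 50} (1983), 1107--1120.

\bibitem{bm}T. E. Brendle and D. Margalit, Commensurations of the Johnson kernel, {\it Geom. Topol.} {\bf 8} (2004), 1361--1384.

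\bibitem{bm-add}T. E. Brendle and D. Margalit, Addendum to: Commensurations of the Johnson kernel, {\it Geom. Topol.} {\bf 12} (2008), 97--101.

\bibitem{fm}B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton Math. Ser., 49, Princeton Univ. Press, Princeton, NJ, 2012.

\bibitem{ht}J. Huang and B. Tshishiku, Finite rigid sets and the separating curve complex, arXiv:2109.06986.

\bibitem{irmak}E. Irmak, Superinjective simplicial maps of complexes of curves and injective homomorphisms of subgroups of mapping class groups, {\it Topology} {\bf 43} (2004), 513--541.

\bibitem{irmak-low}E. Irmak, Edge preserving maps of the curve graphs in low genus, arXiv:1803.08806.

\bibitem{iva-subgr}N. V. Ivanov, {\it Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr., 115, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{iva-aut}N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, {\it Int. Math. Res. Not.} {\bf 1997}, no. 14, 651--666.

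\bibitem{kp}R. P. Kent IV and D. Peifer, A geometric and algebraic description of annular braid groups, {\it Internat. J. Algebra Comput.} {\bf 12} (2002), 85--97.

\bibitem{kida-aut}Y. Kida, Automorphisms of the Torelli complex and the complex of separating curves, {\it J. Math. Soc. Japan} {\bf 63} (2011), 363--417.

\bibitem{kida}Y. Kida, The co-Hopfian property of the Johnson kernel and the Torelli group, {\it Osaka J. Math.} {\bf 50} (2013), 309--337; arXiv:0911.3923.

\bibitem{kork}M. Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, {\it Topology Appl.} {\bf 95} (1999), 85--111.

\bibitem{lp}C. Labru\`ere and L. Paris, Presentations for the punctured mapping class groups in terms of Artin groups, {\it Algebr. Geom. Topol.} {\bf 1} (2001), 73--114.

\bibitem{luo}F. Luo, Automorphisms of the complex of curves, {\it Topology} {\bf 39} (2000), 283--298.

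\bibitem{putman}A. Putman, A note on the connectivity of certain complexes associated to surfaces, {\it Enseign. Math. (2)} {\bf 54} (2008), 287--301.

\bibitem{sha}K. J. Shackleton, Combinatorial rigidity in curve complexes and mapping class groups, {\it Pacific J. Math.} {\bf 230} (2007), 217--232.

\end{thebibliography}

\end{document}
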